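\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Geodesic Length and the Localized Skein Algebra]{Geodesic Length Shows that the Localized Skein Algebra is Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_N(F)$ be the Kauffman bracket skein algebra of a finite type surface $F$ at a primitive $2N$th root of unity, with $N\geq 3$ odd. Abdiel and Frohman proved that, for noncompact $F$, inverting the nonzero $SL_2\mathbb{C}$-characters turns $K_N(F)$ into a symmetric Frobenius algebra. We give a short proof, which applies equally to closed surfaces. Smoothing a crossing of two geodesics shortens them, so $K_N(F)$ has no nilpotents. The number of simple diagrams grows polynomially, so the localization is finite dimensional. Linear algebra then shows that the trace is nondegenerate. Afterwards we use length again to recover the formula for the trace.
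\end{abstract}

\maketitle

\section{Introduction}

Skein algebras at roots of unity were proposed by Abdiel and Frohman \cite{AF} as a source of Frobenius algebras for use in field theories. They proved that the Kauffman bracket skein algebra of a noncompact finite type surface becomes a symmetric Frobenius algebra once the nonzero characters are inverted. We deduce their theorem from two elementary facts: rounding a corner makes a loop shorter, and the number of simple diagrams grows polynomially. Closed surfaces are covered by the same argument.

Throughout, $F$ is a connected oriented surface of {\bf finite type}, that is, a closed surface from which finitely many points, possibly none, have been removed. Trading the punctures for boundary circles does not change the skein algebra, and we make this trade whenever we measure curves.

Let $K_N(F)$ be the skein algebra at a primitive $2N$th root of unity, where $N\geq 3$ is odd. It contains the ring of characters $\chi(F)$ in its center. Put $S=\chi(F)-\{0\}$. The main result, Theorem \ref{main}, says that $S^{-1}K_N(F)$ is finite dimensional over the field $S^{-1}\chi(F)$, and that the normalized trace $Tr$ of left multiplication makes it a symmetric Frobenius algebra. There are three steps.
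\begin{itemize}
\item If two simple diagrams cross, every term of their product is shorter than the two of them together. So the longest terms of a skein survive in its powers, and there are no nilpotents.
\item If $m$ skeins are independent over $\chi(F)$, then multiplying a bound on complexity by $N+1$ multiplies the number of simple diagrams by at least $m$. Polynomial growth therefore bounds $m$.
\item In characteristic zero, an element of a finite dimensional algebra that pairs trivially with everything under the trace is nilpotent.
\end{itemize}

The proof in \cite{AF} begins by computing the trace, with the help of train tracks. The shortest earlier proof known to us is that of Frohman, Kania-Bartoszynska and L\^{e} \cite[Sections 2 and 3]{FKL}, see also \cite{FK}. They observe that the localization is a division algebra, so that $Tr(\alpha*\alpha^{-1})=1$. This deduction is brief, but it has two inputs: the skein algebra has no zero divisors, and it is a finitely generated module over its center. For punctured surfaces both come from parametrizing simple diagrams by the admissible colorings of an ideal triangulation and finding the lead term of a product in those coordinates \cite{AF,PS2}. The second also needs an integral basis for the cone of colorings. For closed surfaces the first is a theorem of Przytycki and Sikora \cite{PS2}, proved in Dehn--Thurston coordinates. We use neither input, and we never identify a single term in the product of two diagrams that cross. In return, we do not reprove those two structure theorems. The only facts about skein algebras that we quote are the ones needed to state the theorem.

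Several of the ideas have precedents. Filtering the skein algebra by intersection numbers is standard \cite{AF,FKL,PS2}, and March\'{e} and Simon \cite{MS} filter the characters by intersection with a measured lamination. Hyperbolic geometry has been used to rule out cancellation in Goldman-type brackets, for instance by Chas and Kabiraj \cite{CK}. The graded ring that comes from length is a Stanley--Reisner ring, and degenerations to such rings are a familiar tool in mirror symmetry \cite{GHK,Po}. We do not know of an earlier use of geodesic length to exclude nilpotent skeins. The comparison of ranks in Section \ref{finite} is the one used in \cite[Section 2]{FKL} to estimate a dimension already known to be finite. Here it is iterated to prove finiteness.

The proof is complete at the end of Section \ref{nondeg}. Section \ref{computing} is a supplement for noncompact surfaces. It recovers from \cite{AF} the formula for the trace, the nondegeneracy of $Tr:K_N(F)\rightarrow\chi(F)$ before localizing, and the fact that a generic specialization is Frobenius.

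\section{Preliminaries}

\subsection{Kauffman Bracket Skein Algebra}\label{skein}

Let $\zeta$ be a unit in an integral domain $\mathfrak{D}$. The skein algebra $K_{\mathfrak{D}}(F)$ is the $\mathfrak{D}$-module spanned by isotopy classes of framed links in $F\times[0,1]$, subject to the relations
\[ L_{\times}=\zeta L_0+\zeta^{-1}L_{\infty},\qquad \bigcirc\cup L=-(\zeta^2+\zeta^{-2})L,\]
where $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$. Its elements are {\bf skeins}, and the product $*$ is stacking.

By a {\bf curve} we mean a simple closed curve in the interior of $F$ that does not bound a disk. A {\bf simple diagram} is a disjoint union of curves, possibly empty. It is {\bf primitive} if no two of its components are isotopic. The isotopy classes of simple diagrams are a basis of $K_{\mathfrak{D}}(F)$ \cite{PS1,SW}. In particular the components $J_1,\ldots,J_n$ of a primitive diagram generate a polynomial ring $\mathfrak{D}[J_1,\ldots,J_n]$, whose monomials are the diagrams made of parallel copies of the $J_i$.

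If the simple diagrams $D$ and $D'$ are transverse, a {\bf state} is a result of smoothing all the crossings of $D\cup D'$. The product $D*D'$ is a linear combination of the states, with the components that bound disks deleted. The coefficients will play no role.

\subsection{Threading}

Fix an odd $N\geq 3$ and a primitive $2N$th root of unity $\zeta\in\mathbb{C}$. Let $R$ be either $\mathbb{Z}[\frac12,\zeta]$, as in \cite{AF}, or $\mathbb{C}$. We write $K_N(F)$ and $K_1(F)$ for the skein algebras over $R$ at $\zeta$ and at $-1$. Since simple diagrams are a basis, these are subrings of their complex versions.

The Tchebychev polynomial $T_k\in\mathbb{Z}[x]$ is determined by $T_k(u+u^{-1})=u^k+u^{-k}$. For $k\geq 1$ it is monic of degree $k$.

\begin{theorem}[Bonahon--Wong \cite{BW}, see also \cite{Le}]
There is a homomorphism of $R$-algebras $\tau:K_1(F)\rightarrow K_N(F)$, with central image, such that $\tau(J)=T_N(J)$ for every curve $J$.
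\end{theorem}

For a simple diagram $D$, the skein $\tau(D)$ is $D^N$ plus a combination of diagrams obtained from $D^N$ by deleting components. Looking at the terms with the most components shows that $\tau$ is injective. Its image is $\chi(F)$.

\subsection{Characters}\label{characters}

\begin{theorem}[Bullock \cite{Bu}, Przytycki--Sikora \cite{PS1}]
For $R=\mathbb{C}$, the quotient of $K_1(F)$ by its nilradical is isomorphic to the ring of conjugation invariant regular functions on the algebraic set $\mathrm{Hom}(\pi_1(F),SL_2\mathbb{C})$.
\end{theorem}

The nilradical is zero \cite{CM,PS2}. This is also a special case of Theorem \ref{reduced}, whose proof does not use characters. If $F$ is noncompact then $\pi_1(F)$ is free, so the algebraic set is $(SL_2\mathbb{C})^r$, which is irreducible. For closed $F$ it is irreducible by \cite{RBC}. Hence $\chi(F)$ is an integral domain for either choice of $R$.

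\subsection{Localization and Trace}

Let $S=\chi(F)-\{0\}$. Then $S^{-1}\chi(F)$ is a field of characteristic zero, and
\[S^{-1}K_N(F)=K_N(F)\otimes_{\chi(F)}S^{-1}\chi(F)\]
is an algebra over it. A fraction $\alpha/s$ vanishes exactly when $t\alpha=0$ for some $t\in S$. In particular $1\neq 0$ in this algebra.

If $B$ is an algebra of finite dimension $d>0$ over a field of characteristic zero, the {\bf normalized trace} of $\alpha\in B$ is
\[Tr(\alpha)=\tfrac{1}{d}\,tr(L_\alpha),\]
where $L_\alpha:B\rightarrow B$ is left multiplication by $\alpha$. The map $Tr$ is linear, $Tr(1)=1$, and the pairing $(\alpha,\beta)\mapsto Tr(\alpha\beta)$ is symmetric. When this pairing is nondegenerate, it makes $B$ a {\bf symmetric Frobenius algebra}.

\subsection{Geodesics}

The sphere and the disk carry no curves, so their skein algebras are the ground ring and everything below is trivial for them. Give any other $F$ a metric with geodesic boundary, flat for the annulus and the torus and hyperbolic otherwise. Every curve is isotopic to a simple closed geodesic. In the hyperbolic case it is unique, and in the flat case we choose one for each isotopy class. We need two standard facts, found in \cite[Chapter 1]{Bs} and \cite[Chapter 1]{FM}, and evident in the flat case.
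\begin{itemize}
\item The geodesic of a curve is shortest in its free homotopy class. A loop in that class with a corner is strictly longer.
\item The geodesics of two nonisotopic curves are transverse, and they are disjoint if the curves have disjoint representatives.
\end{itemize}
Two curves {\bf cross} if their geodesics are distinct and meet.

\section{$K_{\mathfrak{D}}(F)$ has no nilpotents.}

The {\bf length} $\ell(D)$ of a simple diagram is the sum, over its components, of the lengths of their geodesics. The length $\ell(\alpha)$ of a skein is the largest length of a simple diagram that appears in $\alpha$ with nonzero coefficient. Set $\ell(0)=-\infty$.

\begin{lemma}\label{corner}
For all skeins, $\ell(\alpha*\beta)\leq\ell(\alpha)+\ell(\beta)$. If a component of the simple diagram $D$ crosses a component of the simple diagram $D'$, then
\[\ell(D*D')<\ell(D)+\ell(D').\]
Otherwise $D*D'$ is the simple diagram $D\cup D'$.
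\end{lemma}

\begin{proof}
Draw $D$ and $D'$ transversely, and let $\lambda$ be the total length of the drawing. The components of a state are homotopic to loops that together run once over the drawing, turning a corner at every crossing. So $\ell(D*D')\leq\lambda$, strictly if there is a crossing.

Drawing every component close and parallel to its geodesic brings $\lambda$ as near as we like to $\ell(D)+\ell(D')$. This proves the first inequality. If no components cross, the drawing can be made with $D$ and $D'$ disjoint, which proves the last statement.

If the curves $J$ and $J'$ cross, draw them as geodesics to get $\ell(J*J')<\ell(J)+\ell(J')$. When they are components of $D$ and $D'$, write $D=E*J$ and $D'=J'*E'$, and apply the first inequality to $E*(J*J')*E'$.
\end{proof}

Fix a primitive diagram and let $P=\mathfrak{D}[J_1,\ldots,J_n]$ be the polynomial ring that it generates. If $\ell(\alpha)\leq a$, the {\bf symbol} $\sigma_a(\alpha)\in P$ is the sum of those terms of $\alpha$ whose diagram lies in $P$ and has length exactly $a$. For $\ell(\alpha)\leq a$ and $\ell(\beta)\leq b$ we have
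\begin{equation}\label{symbol}
\sigma_{a+b}(\alpha*\beta)=\sigma_a(\alpha)\sigma_b(\beta).
\end{equation}
It is enough to check this when $\alpha$ and $\beta$ are simple diagrams. If they have components that cross, the left side is zero by Lemma \ref{corner}, and the right side is zero because they do not both lie in $P$. If not, their product is their union. The union lies in $P$ and has length $a+b$ exactly when both diagrams lie in $P$ and have lengths $a$ and $b$.

\begin{theorem}\label{reduced}
If $\alpha\in K_{\mathfrak{D}}(F)$ is nonzero and $m\geq1$, then $\ell(\alpha^m)=m\ell(\alpha)$. In particular $\alpha^m\neq0$.
\end{theorem}

\begin{proof}
Let $a=\ell(\alpha)$, and let $P$ be generated by the components of a longest diagram in $\alpha$. Then $\sigma_a(\alpha)\neq0$. As $P$ is an integral domain, $\sigma_{ma}(\alpha^m)=\sigma_a(\alpha)^m\neq0$.
\end{proof}

\begin{remark}
Lemma \ref{corner} says that the graded ring associated to length is the polynomial ring on all curves, modulo the products of curves that cross. It is commutative and does not depend on $\zeta$.
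\end{remark}

\section{$S^{-1}K_N(F)$ is finite dimensional.}\label{finite}

Fix an ordinary triangulation of the compact surface $F$, with $e$ edges. The {\bf weight} of a simple diagram is the least number of points in which it meets the edges, among all representatives that miss the vertices and are transverse to the edges. Let $h(n)\geq 1$ be the number of simple diagrams of weight at most $n$, up to isotopy. The following is the usual count of normal curves.

\begin{lemma}\label{count}
$h(n)\leq(n+1)^e$.
\end{lemma}

\begin{proof}
A representative that realizes the weight meets each triangle in arcs joining distinct sides. Indeed a closed component inside a triangle would bound a disk, and an innermost arc with both ends on one side could be pushed across that side to lower the count. Such a system of arcs in a triangle is determined by the number of endpoints on each side. So the diagram is determined by $e$ integers between $0$ and $n$.
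\end{proof}

Let $\mathcal{F}_n\subset K_N(F)$ and $\mathcal{F}'_n\subset K_1(F)$ be the spans of the simple diagrams of weight at most $n$. Both are free $R$-modules of rank $h(n)$. Smoothing crossings inside the triangles does not change the number of points on the edges, taking $N$ parallel copies multiplies it by $N$, and deleting components does not raise it. Hence
\[\mathcal{F}_n*\mathcal{F}_c\subset\mathcal{F}_{n+c}\qquad\text{and}\qquad\tau(\mathcal{F}'_n)\subset\mathcal{F}_{Nn}.\]

\begin{theorem}\label{dimension}
The dimension of $S^{-1}K_N(F)$ over $S^{-1}\chi(F)$ is at most $(N+1)^e$.
\end{theorem}

\begin{proof}
The image of $K_N(F)$ spans, so it suffices to bound the size of a family $\alpha_1,\ldots,\alpha_m\in K_N(F)$ that is linearly independent over $\chi(F)$. Choose $c\geq1$ so that all the $\alpha_j$ lie in $\mathcal{F}_c$. The $R$-linear map
\[(\mathcal{F}'_n)^{\oplus m}\rightarrow\mathcal{F}_{Nn+c},\qquad (y_1,\ldots,y_m)\mapsto\sum_j\tau(y_j)\alpha_j,\]
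is injective. Comparing ranks gives $m\,h(n)\leq h((N+1)n)$ for all $n\geq c$. Applying this $k$ times, starting from $n=c$, and then using Lemma \ref{count},
\[m^k\leq h\big((N+1)^kc\big)\leq\big((N+1)^kc+1\big)^e.\]
Take $k$th roots and let $k\rightarrow\infty$.
\end{proof}

\section{The trace is nondegenerate}\label{nondeg}

\begin{theorem}\label{main}
For every finite type surface $F$, closed or not, the normalized trace makes $S^{-1}K_N(F)$ a symmetric Frobenius algebra over $S^{-1}\chi(F)$.
\end{theorem}

\begin{proof}
By Theorem \ref{dimension} the normalized trace is defined. Suppose that $x=\alpha/s$ satisfies $Tr(x*y)=0$ for all $y$. Taking $y$ to be the powers of $x$, we find that all positive powers of $L_x$ have trace zero. The characteristic is zero, so $L_x$ is nilpotent by Newton's identities, and $x^m=L_x^m(1)=0$ for some $m\geq 1$. This means that $t\alpha^m=0$ for some $t\in S$. Since $t$ is central, $(t\alpha)^m=0$. By Theorem \ref{reduced}, $t\alpha=0$, so $x=0$.
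\end{proof}

\section{Computing the trace}\label{computing}

In this section $F$ is noncompact. So far one metric has sufficed. To evaluate the trace we vary it.

\begin{lemma}\label{pinch}
Let $R=\mathbb{C}$, let $J_1,\ldots,J_n$ form a maximal primitive diagram, and put $t_i=T_N(J_i)$. An element of $S^{-1}\chi(F)$ that is integral over $\mathbb{C}[t_1,\ldots,t_n]$ belongs to $\mathbb{C}[t_1,\ldots,t_n]$.
\end{lemma}

\begin{proof}
The coordinate ring of the smooth variety $(SL_2\mathbb{C})^r$ is integrally closed, hence so is its ring of invariants, which is $\chi(F)$ by Section \ref{characters}. So the element is $\tau(y)$ for some $y\in K_1(F)$, which we may assume is nonzero, and
\[y^m=\sum_{j=1}^m p_jy^{m-j},\qquad p_j\in\mathbb{C}[J_1,\ldots,J_n].\]
By Theorem \ref{reduced} and Lemma \ref{corner}, $m\ell(y)\leq\ell(p_j)+(m-j)\ell(y)$ for some $j$. Therefore $\ell(y)\leq\max_j\ell(p_j)$, whichever metric is used.

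We must show that no curve other than the $J_i$ occurs in $y$. The disk and the annulus have no other curves. In the remaining cases the $J_i$ are the curves of a pants decomposition together with the boundary curves, so for each $\epsilon>0$ there is a hyperbolic metric in which all of them have length $\epsilon$. In that metric $\ell(y)\leq\epsilon\max_j\deg p_j$. Any other curve $J$ crosses some $J_i$, so the collar lemma \cite[Section 4.1]{Bs} gives
\[\sinh(\ell(J)/2)\sinh(\epsilon/2)\geq1.\]
For small $\epsilon$, then, $J$ is too long to occur in $y$.
\end{proof}

\begin{theorem}\label{formula}
Let $J_1,\ldots,J_n$ form a primitive diagram and let $\alpha=\prod_iT_{k_i}(J_i)$. If $N$ divides every $k_i$, then $\alpha\in\chi(F)$ and $Tr(\alpha)=\alpha$. Otherwise $Tr(\alpha)=0$.
\end{theorem}

\begin{proof}
The first statement follows from $T_{Nk}=T_k\circ T_N$. For the second we may take $R=\mathbb{C}$, since extending scalars does not change traces. We may also assume that the diagram is maximal, since adding a component with $k_i=0$ only doubles $\alpha$.

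In an algebraic closure of $S^{-1}\chi(F)$, choose $u_i$ with $u_i^N+u_i^{-N}=t_i$. The $t_i$ are algebraically independent over $\mathbb{C}$, so the $u_i$ are too. As $T_N(J_i)=t_i$, every eigenvalue of $L_{J_i}$ has the form $\omega u_i+(\omega u_i)^{-1}$ with $\omega^N=1$. The $L_{J_i}$ commute, so they can be made triangular simultaneously. Thus $Tr(\alpha)$ is an average of products
\[\prod_i\big((\omega_iu_i)^{k_i}+(\omega_iu_i)^{-k_i}\big),\]
and so it is a complex linear combination of the monomials $u_1^{\pm k_1}\cdots u_n^{\pm k_n}$. The $u_i^{\pm1}$ are roots of $x^{2N}-t_ix^N+1$, so $Tr(\alpha)$ is integral over $\mathbb{C}[t_1,\ldots,t_n]$. By Lemma \ref{pinch} it is a polynomial in the $t_i$, and hence a Laurent polynomial in the $u_i^N$. Some $k_i$ is not divisible by $N$, so $Tr(\alpha)=0$.
\end{proof}

As in \cite{AF}, we can now detect a skein by completing one of its top terms to an $N$th power.

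\begin{theorem}\label{integral}
The trace maps $K_N(F)$ into $\chi(F)$. If $\alpha\in K_N(F)$ is nonzero and $D$ is a longest diagram in $\alpha$, then
\[Tr(\alpha*D^{N-1})\neq0.\]
So the kernel of $Tr:K_N(F)\rightarrow\chi(F)$ contains no nonzero ideal, and $K_N(F)$ embeds in $S^{-1}K_N(F)$.
\end{theorem}

\begin{proof}
For a simple diagram $E=\prod_iJ_i^{k_i}$, with the $J_i$ distinct and $k_i\geq1$, let $T(E)=\prod_iT_{k_i}(J_i)$. This is $E$ plus a combination of diagrams obtained from $E$ by deleting components. Hence the $T(E)$ are a basis of $K_N(F)$ over $R$, and the longest terms of a skein have the same coefficients in the two bases. By Theorem \ref{formula}, $Tr$ is the projection onto the span of those $T(E)$ for which $E$ is an $N$th power, and this span lies in $\chi(F)$.

Let $z\neq0$ be the coefficient of $D$ in $\alpha$. By \eqref{symbol}, $D^N$ is a longest diagram in $\alpha*D^{N-1}$, with coefficient $z$. So $T(D^N)$ has coefficient $z$ in $Tr(\alpha*D^{N-1})$.
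\end{proof}

For a homomorphism $\phi:\chi(F)\rightarrow\mathbb{C}$, let $K_N(F)_\phi=K_N(F)\otimes_{\chi(F)}\mathbb{C}$.

\begin{corollary}
There is a nonzero $\delta\in\chi(F)$ such that $K_N(F)_\phi$ is a symmetric Frobenius algebra over $\mathbb{C}$ whenever $\phi(\delta)\neq0$.
\end{corollary}

\begin{proof}
Choose $\beta_1,\ldots,\beta_d\in K_N(F)$ that form a basis of $S^{-1}K_N(F)$, and let $\delta=\det\big(Tr(\beta_i*\beta_j)\big)$. It is nonzero by Theorem \ref{main}. By Theorem \ref{integral} and Cramer's rule, $\delta\in\chi(F)$ and the $\beta_i$ are a basis of $K_N(F)[\delta^{-1}]$ over $\chi(F)[\delta^{-1}]$. If $\phi(\delta)\neq0$, they give a basis of $K_N(F)_\phi$ in which the trace pairing has determinant $\phi(\delta)$.
\end{proof}

\end{document}
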